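\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{Proof.}}{$\qed$\par\bigskip}

\begin{document}
\title{On the cardinality of latin solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Yang--Baxter equation, set-theoretic solution,
latin solution, cycle set, brace

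\begin{abstract}
The possible cardinalities of finite involutive latin solutions of the
Yang--Baxter equation are studied. Bonatto, Kinyon, Stanovsk\'y and
Vojt\v{e}chovsk\'y showed that an affine latin solution of cardinality
$n$ exists exactly when every prime $p$ occurs in $n$ with an exponent
divisible by $p$, and left the general case open. It is proved that the
cardinality of every finite latin solution is a powerful number: no
prime occurs with exponent $1$. The proof is based on the action of
normal subgroups of the permutation group on a Sylow component of its
additive group. It is also proved that, for every prime $p$, latin
solutions of cardinality $p^e$ exist for all but finitely many $e$.
Thus the divisibility condition of the affine case fails already for
prime powers, at every prime. For $p=2$, every $e\geq 8$ occurs.
\end{abstract}

\section{Introduction}

The search for set-theoretic solutions of the Yang--Baxter equation
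(YBE) of \cite{Baxter,Yang} was proposed by Drinfeld \cite{Drinfeld}.
Since the papers of Etingof, Schedler and Soloviev \cite{ESS} and of
Gateva-Ivanova and Van den Bergh \cite{GIVdB}, much of this work has
dealt with involutive non-degenerate solutions. Such a solution $(X,r)$
is given by a family of permutations $\sigma_x$, $x\in X$, of the set
$X$. Rump described these families as cycle sets \cite{Rump05}, and he
showed that the group $\mathcal{G}(X,r)$ they generate is the
multiplicative group of a brace \cite{Rump07}.

The solution is indecomposable if this group is transitive. It is
\emph{latin} if the family $(\sigma_x)_{x\in X}$ is itself sharply
transitive, that is, if the table $(\sigma_x(y))$ is a latin square.
Latin solutions were studied, under the name of latin rumples, by
Bonatto, Kinyon, Stanovsk\'y and Vojt\v{e}chovsk\'y \cite{BKSV}. They
proved that an \emph{affine} latin solution of cardinality $n$ exists
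if and only if
\begin{equation}\label{affine}
n=p_1^{p_1k_1}\cdots p_m^{p_mk_m}
\end{equation}
for distinct primes $p_i$ and positive integers $k_i$. They also
obtained non-affine examples by central extensions, and checked by
computer that $4$ is the only cardinality of a latin solution between
$2$ and $11$. Bonatto and Castelli \cite{BC} later studied simple latin
solutions with a regular displacement group.

This leaves open the question of which cardinalities occur without the
affine hypothesis. As far as we know, all published examples satisfy
(\ref{affine}). On the other hand, little was known about necessary
conditions. Latin solutions are indecomposable and irretractable, so
the theorem of Ced\'o and Okni\'nski \cite{CO23}, that indecomposable
solutions of square-free cardinality are multipermutation solutions,
excludes every square-free $n>1$. These two properties exclude nothing
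else, because indecomposable irretractable solutions exist in every
cardinality that is not square-free \cite{CO24}. Our first main result
is a restriction valid for all finite latin solutions.

\begin{theorem}\label{A}
Let $(X,r)$ be a finite involutive latin solution of the Yang--Baxter
equation. If a prime $p$ divides $|X|$, then $p^2$ divides $|X|$.
\end{theorem}

For example, the cardinalities $12$, $18$, $20$, $24$, $28$ and all
$n\equiv 2\pmod 4$ are impossible. Every number allowed by the theorem
has the form $a^2b^3$, so only $O(\sqrt{n})$ of the integers up to $n$
are cardinalities of latin solutions.

The second main result shows that the divisibility condition in
(\ref{affine}) fails for non-affine solutions, even if the cardinality
is a prime power.

\begin{theorem}\label{B}
Put $e_2=8$ and $e_p=6p^{2p+3}$ for every odd prime $p$. For every
prime $p$ and every $e\geq e_p$ there exists an involutive latin
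solution of the Yang--Baxter equation of cardinality $p^e$.
Consequently, there exists one of cardinality $n$ whenever the exponent
of each prime $p$ in $n$ is either divisible by $p$ or at least $e_p$.
\end{theorem}

Thus the question is settled up to finitely many exponents for each
prime. We do not obtain the complete list of cardinalities: the two
theorems do not decide those powerful numbers in which some prime $p$
has an exponent below $e_p$ and not divisible by $p$. Among the powers
of $2$, only $32$ and $128$ remain undecided.

The proof of Theorem~\ref{A} starts from the key idea of \cite{CO23}.
There, $\sigma_x$ is split into its Sylow components in the additive
group of $\mathcal{G}(X,r)$. A normal $p$-subgroup fixes the
$p'$-component, which therefore descends to the set of orbits of that
subgroup. (Passing to a component is an instance of the cabling of
\cite{LRV}.) We use this idea modulo an arbitrary normal subgroup, and
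with the roles of $p$ and $p'$ interchanged. The induction of
\cite{CO23} through multipermutation solutions is not available here,
since nothing is assumed about the other primes. It is replaced by an
argument with a directed graph that is both vertex-transitive and
acyclic.

Section~2 fixes the notation and the known facts that we need. In
Section~3 we prove a structure theorem for all indecomposable solutions
whose cardinality is divisible by a prime exactly once, and we deduce
Theorem~\ref{A}. Section~4 contains the proof of Theorem~\ref{B} for
odd primes. In Section~5 the proof is completed by an explicit latin
solution of cardinality $2^9$.

\section{Preliminaries}

Let $X$ be a non-empty set and let $r\colon X^2\to X^2$ be a map,
written as $r(x,y)=(\sigma_x(y),\gamma_y(x))$. The pair $(X,r)$ is an
involutive non-degenerate set-theoretic solution of the YBE if all
$\sigma_x,\gamma_y$ are permutations of $X$, $r^2=\id$ and
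$$(r\times\id)(\id\times r)(r\times\id)
=(\id\times r)(r\times\id)(\id\times r).$$

\noindent{\bf Convention.} From now on, the word solution refers to
such a pair with $X$ finite.

\bigskip
Put $x\cdot y=\sigma_x^{-1}(y)$. By \cite[Proposition~1 and
Theorem~2]{Rump05}, this gives a bijection between the solutions on a
finite set $X$ and the binary operations on $X$ whose left
multiplications are bijective and which satisfy
\begin{equation}\label{cycle}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\end{equation}
A solution is latin if and only if the map $x\mapsto x\cdot z$ is
injective for every $z\in X$. Direct products of latin solutions are
latin.

A left brace is a set $G$ with an abelian group structure $+$ and a
group structure, written as juxtaposition, such that $a(b+c)+a=ab+ac$.
The two groups have the same neutral element, which we denote by $1$.
The formula $\lambda_a(b)=-a+ab$ defines an action of the
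multiplicative group by automorphisms of the additive group, and
\begin{equation}\label{brace}
ab=a+\lambda_a(b),\qquad a+b=a\lambda_a^{-1}(b),\qquad
a^{-1}b=\lambda_a^{-1}(b-a).
\end{equation}
A left ideal is an additive subgroup $J$ invariant under all
$\lambda_a$. It is also a multiplicative subgroup, and $aJ=a+J$ for all
$a\in G$. Normal subgroups are always taken in the multiplicative group.

The group $G=\mathcal{G}(X,r)=\langle\sigma_x\mid x\in X\rangle$ is
solvable \cite[Theorem~2.15]{ESS}. It has a left brace structure whose
additive group is generated by the $\sigma_x$ and in which
\begin{equation}\label{equiv}
\lambda_g(\sigma_x)=\sigma_{g(x)},\quad\mbox{and hence}\quad
g+\sigma_x=g\sigma_{g^{-1}(x)},
\end{equation}
for $g\in G$ and $x\in X$; see \cite{Rump07,CJO14} and
\cite[Lemma~2.1]{CJO22}. The stabilizer of a point $x$ of a $G$-set is
denoted by $G_x$.

Let $p$ be a prime. The Sylow $p$-subgroup $P$ and the Hall
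$p'$-subgroup $C$ of $(G,+)$ are left ideals, so they are also a Sylow
and a Hall subgroup of the multiplicative group, and $G=CP$. We use the
following elementary facts about a normal subgroup $K$ of $G$. The
intersection $P\cap K$ is a Sylow $p$-subgroup of $K$, and
$K=(C\cap K)(P\cap K)$. All orbits of $K$ in a transitive $G$-set have
the same cardinality. If this cardinality is prime to $p$, then
$C\cap K$ is transitive on each $K$-orbit, because $C\cap K$ and a
point stabilizer have coprime indices in $K$.

Finally, the normalizer in $\Sym_p$ of a subgroup of order $p$ is the
affine group of the line $\F_p$. Its $p$-elements are the translations,
and each of its $p'$-subgroups has a fixed point.

\section{Sylow components of indecomposable solutions}

In this section $(X,r)$ is an indecomposable solution, $p$ is a prime,
and $G$, $P$, $C$ are as above. Let $\eta_x\in P$ be the component of
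$\sigma_x$ in the additive decomposition $G=P+C$. Then
$$\sigma_x\in\eta_xC\quad\mbox{and}\quad
\lambda_g(\eta_x)=\eta_{g(x)}$$
for all $x\in X$ and $g\in G$. The first two lemmas are the form of the
idea of \cite{CO23} that we need.

\begin{lemma}\label{conj}
Let $K$ be a normal subgroup of $G$, and let $c\in C$ and $a,b\in P$.
\begin{itemize}
\item[(i)] If $c\in K$, then $\lambda_c(a)K=aK$.
\item[(ii)] If $aK=bK$, then $\lambda_c(a)K=\lambda_c(b)K$.
\item[(iii)] If $cac^{-1}\in P$, then $\lambda_c(a)=cac^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $ca=c+\lambda_c(a)\in\lambda_c(a)C$. The images of $P$ and $C$
in $G/K$ intersect trivially. Hence $\lambda_c(a)K$ is the first factor
in the unique factorization of $caK$ as an element of $PK/K$ times an
element of $CK/K$. This gives (i) and (ii). For (iii), take $K=\{1\}$
and write $ca=(cac^{-1})c$.
\end{proof}

For a normal subgroup $N$ of $G$, let $L(N)$ be the additive subgroup
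generated by the elements $\eta_{t(x)}-\eta_x$, where $t\in N$ and
$x\in X$. Every $\lambda_g$ permutes these generators, so $L(N)$ is a
left ideal of $G$ contained in $P$.

\begin{lemma}\label{descent}
Let $N$ and $K$ be normal subgroups of $G$. Then $L(N)\subseteq K$ if
and only if $\eta_{t(x)}K=\eta_xK$ for all $t\in N$ and $x\in X$. In
particular, if the orbits of $K$ in $X$ have cardinality prime to $p$,
then $L(K)\subseteq K$.
\end{lemma}

\begin{proof}
The condition is necessary because
$\eta_{t(x)}\in\eta_x+L(N)=\eta_xL(N)$. Suppose that it holds. Given
$a\in P$, $t\in N$ and $x\in X$, put $b=a-\eta_x$. Then
$$a=b\eta_{b^{-1}(x)}\quad\mbox{and}\quad
a+(\eta_{t(x)}-\eta_x)=b\eta_{b^{-1}t(x)}.$$
The points $b^{-1}(x)$ and $b^{-1}t(x)$ lie in one $N$-orbit. So adding
a generator of $L(N)$ to $a$ does not change the coset $aK$, and
therefore $L(N)\subseteq K$.

In the last assertion, $C\cap K$ is transitive on each $K$-orbit, and
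Lemma~\ref{conj}(i) gives $\eta_{c(x)}K=\eta_xK$ for $c\in C\cap K$.
\end{proof}

Assume now that $p$ divides $|X|$ and $p^2$ does not. Choose $K_0$
maximal among the normal subgroups of $G$ whose orbits have cardinality
prime to $p$. Then $K_0\neq G$. Let $N/K_0$ be a minimal normal
subgroup of $G/K_0$, and let $Y$ be the set of $N$-orbits in $X$. For
$y\in Y$, let $\cF_y$ be the set of $K_0$-orbits contained in $y$.

The group $N/K_0$ has prime power order and is transitive on $\cF_y$.
By the choice of $K_0$, $p$ divides $|\cF_y|$. Hence $N/K_0$ is a
$p$-group, $|\cF_y|=p$, and $|Y|$ is prime to $p$. Thus $N$ induces on
$\cF_y$ a group of order $p$, whose elements we call translations, and
$G_y$ acts on $\cF_y$ by affine maps. Moreover, $C$ is transitive on
$Y$, and we may choose $y_0\in Y$ fixed by $P$.

\begin{theorem}\label{structure}
With this notation, $L(N)$ acts trivially on $\cF_{y_0}$. Hence the
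translation of $\cF_{y_0}$ induced by $\eta_x$ depends only on the
$N$-orbit of $x$.
\end{theorem}

\begin{proof}
Put $L=L(N)$ and $I=L(K_0)$. By Lemma~\ref{descent}, $I\subseteq K_0$.
For $y\in Y$, let $L_y$ be the additive subgroup generated by $I$ and
the elements $\eta_x-\eta_{x'}$ with $x,x'\in y$. Then $L=\sum_yL_y$
and $\lambda_g(L_y)=L_{g(y)}$. Checking on generators, we see that
\begin{equation}\label{same}
\lambda_g(l)\in\lambda_{g'}(l)+I=\lambda_{g'}(l)I
\quad\mbox{if $l\in L_y$ and $g,g'\in G$ agree on $\cF_y$.}
\end{equation}
By the second formula in (\ref{brace}), the sets $L_y$ also generate
$L$ multiplicatively. So it is enough to prove that each $L_y$ acts
trivially on $\cF_{y_0}$.

Let $H$ be the smallest normal subgroup of $G$ containing $N$ and $L$.
Put $P_0=P\cap H$, and let $Z$ be the set of fixed points of $P_0$ in
$Y$. Note that $L\subseteq P_0$, that $y_0\in Z$, and that $P$
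preserves $Z$.

\medskip\noindent{\it Step 1. If $y,z\in Z$, then $L_y$ acts trivially
on $\cF_z$.}

Consider the directed graph on $Z$, with loops allowed, that has an
arrow $y\to z$ when $L_y$ acts non-trivially on $\cF_z$. Let
$C_0=C\cap N_G(P_0)$. By Lemma~\ref{conj}(iii), $L_{c(y)}=cL_yc^{-1}$
for $c\in C_0$, so $C_0$ acts on this graph by automorphisms.

If $z=g(y_0)\in Z$, then $P_0$ and $gP_0g^{-1}$ are Sylow subgroups of
$H\cap G_z$, and so $hg\in N_G(P_0)$ for some $h\in H\cap G_z$. Hence
$N_G(P_0)$ is transitive on $Z$. Since $P\subseteq N_G(P_0)$, we have
$N_G(P_0)=C_0P$. As $P$ fixes $y_0$, the group $C_0$ is transitive on
$Z$.

Suppose that the graph has an arrow. Then an arrow starts at every
vertex, and there is a directed cycle. Choose a shortest one,
$y_1\to\dots\to y_k\to y_{k+1}=y_1$, where $k\geq1$. There are no other
arrows between its vertices. Choose $l_i\in L_{y_i}$ acting
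non-trivially on $\cF_{y_{i+1}}$, and put $l=l_1\cdots l_k$. Then $l$
induces a non-trivial translation on every $\cF_{y_i}$. Since the $l_i$
fix $Z$ pointwise,
$$l=l_1+\lambda_{l_1}(l_2)+\dots+\lambda_{l_1\cdots l_{k-1}}(l_k)
\in L_{y_1}+\dots+L_{y_k}.$$
The additive subgroup $\{\lambda_l(a)-a\mid a\in P\}+I$ contains all
$\eta_{l(x)}-\eta_x$. As $\langle l\rangle$ is transitive on each
$\cF_{y_i}$, this subgroup contains every $L_{y_i}$, and hence $-l$. So
there exists $a\in P$ such that
$$la=l+\lambda_l(a)\in a+I=aI.$$
It follows that $l\in aIa^{-1}\subseteq K_0$. This is a contradiction,
because $K_0$ acts trivially on $\cF_{y_1}$. Step~1 is proved.

\medskip
If $H=N$, then $Z=Y$ and we are done. Otherwise choose a normal
subgroup $K$ of $G$ such that $N\subseteq K\subset H$ and $H/K$ is a
chief factor of $G$. We write $\overline{g}=gK$. By the definition of
$H$, $L\not\subseteq K$. Hence $H/K$ is an elementary abelian
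$p$-group. Each $H$-orbit in $Y$ has cardinality prime to $p$, so it
contains a point of $Z$. The number of $K$-orbits in it is a power of
$p$, so it is a single $K$-orbit. Consequently,
\begin{equation}\label{move}
\mbox{every $y\in Y$ has the form $c(z)$ with $c\in C\cap K$ and
$z\in Z$.}
\end{equation}

\noindent{\it Step 2. For every $y\in Y$, the map
$l\mapsto\overline{l}$ is a homomorphism from $(L_y,+)$ to $H/K$.}

Let $y\in Z$ and $l,l'\in L_y$. By Step~1, $l$ acts trivially on
$\cF_y$. Hence (\ref{same}) gives
$l+l'=l\lambda_l^{-1}(l')\in ll'I\subseteq ll'K$. The general case
follows from (\ref{move}), because $\lambda_c\colon L_z\to L_{c(z)}$ is
an additive isomorphism and $\overline{\lambda_c(l)}=\overline{l}$ by
Lemma~\ref{conj}(i).

\medskip
For the rest of the proof suppose, to obtain a contradiction, that
$L_v$ acts non-trivially on $\cF=\cF_{y_0}$ for some $v\in Y$. For
$g\in G_{y_0}$ inducing a translation of $\cF$, define
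$$\Delta_g\colon\cF\longrightarrow H/K,\qquad
\Delta_g(K_0(x))=\overline{\eta_x^{-1}\eta_{g(x)}}\quad(x\in y_0).$$
Since $I\subseteq K$, this map is well defined and depends only on the
translation induced by $g$. The function $x\mapsto\overline{\eta_x}$ is
not constant on $y_0$. Otherwise it would be constant on every
$y\in Y$, by Lemma~\ref{conj}(ii) and the transitivity of $C$, and
Lemma~\ref{descent} would give $L\subseteq K$. Since $|\cF|$ is prime,
we get
\begin{equation}\label{detect}
\Delta_g=1\quad\mbox{if and only if $g$ acts trivially on $\cF$.}
\end{equation}
For $l\in L$ and $x\in y_0$ we have
$l\eta_{l^{-1}(x)}=l+\eta_x=\eta_x\lambda_{\eta_x}^{-1}(l)$. Therefore
\begin{equation}\label{delta}
\Delta_{l^{-1}}(K_0(x))=\overline{\eta_x^{-1}l^{-1}\eta_x}\;\,
\overline{\lambda_{\eta_x}^{-1}(l)}.
\end{equation}

\noindent{\it Step 3. If $z\in Z$, $l\in L_z$ and $k\in K$, then
$\overline{\lambda_k(l)}=\overline{l}$.}

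By (\ref{delta}) and Step~2, $l\mapsto\Delta_{l^{-1}}$ is a
homomorphism from $(L_v,+)$ to the elementary abelian $p$-group of all
maps $\cF\to H/K$. Its image is non-trivial by (\ref{detect}). There
are at most $p$ maps $\Delta_g$, so they form a group of order $p$.

Choose $t\in N$ acting non-trivially on $\cF$. From
$\Delta_{t^2}=\Delta_t\,(\Delta_t\circ t)$ we obtain
$\Delta_t\circ t=\Delta_t^j$ for some integer $j$. Then
$$\Delta_t=\Delta_t\circ t^p=\Delta_t^{j^p}=\Delta_t^j
=\Delta_t\circ t,$$
and thus $\Delta_t$ is constant.

For $x,x'\in y_0$ we have
$\eta_x^{-1}\eta_{x'}=\lambda_{\eta_x}^{-1}(\eta_{x'}-\eta_x)\in
L_{y_0}$. So, by Step~1, all $\eta_x$ with $x\in y_0$ induce the same
translation of $\cF$. Put $w_x=\eta_{t(x)}-\eta_x$ for $x\in y_0$. The
coset $w_x+I$ depends only on $K_0(x)$. Since translations commute,
$\lambda_g(w_x)\in w_{g(x)}+I$ whenever $g$ induces a translation of
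$\cF$. In particular,
$$\Delta_t(K_0(x))=\overline{\lambda_{\eta_x}^{-1}(w_x)}
=\overline{w_{\eta_x^{-1}(x)}},$$
where $K_0(\eta_x^{-1}(x))$ runs through all of $\cF$. Hence
$\overline{w_x}$ is independent of $x\in y_0$. The $w_x$ and $I$
generate $(L_{y_0},+)$, so Step~2 gives
\begin{equation}\label{Ninv}
\overline{\lambda_u(l)}=\overline{l}\quad\mbox{for all $u\in N$ and
$l\in L_y$,}
\end{equation}
in the case $y=y_0$. Applying $\lambda_c$, for $c\in C$, and using
Lemma~\ref{conj}(ii) and the normality of $N$, we get (\ref{Ninv}) for
all $y\in Y$.

Now let $z,l,k$ be as in the statement of Step~3, and write $k=cb$ with
$c\in C\cap K$ and $b\in P\cap K$. The element $b\in P_0$ fixes $z$ and
agrees on $\cF_z$ with some $u\in N$. By Lemma~\ref{conj}(i),
(\ref{same}) and (\ref{Ninv}),
$$\overline{\lambda_k(l)}=\overline{\lambda_b(l)}
=\overline{\lambda_u(l)}=\overline{l}.$$

\noindent{\it Step 4. The contradiction.}

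Let $l\in L_v$. By (\ref{move}), $l=\lambda_c(l')$ for some
$c\in C\cap K$, $z\in Z$ and $l'\in L_z$. Then
$\overline{l}=\overline{l'}$. For $x\in y_0$ we also have
$$\lambda_{\eta_x}^{-1}(l)
=\lambda_{\eta_x^{-1}c\eta_x}\bigl(\lambda_{\eta_x}^{-1}(l')\bigr).$$
Here $\eta_x^{-1}c\eta_x\in K$, and
$\lambda_{\eta_x}^{-1}(l')\in L_{\eta_x^{-1}(z)}$ with
$\eta_x^{-1}(z)\in Z$. So Step~3 and (\ref{delta}) show that
$\Delta_{l^{-1}}=\Delta_{(l')^{-1}}$. The latter map is trivial by
Step~1. By (\ref{detect}), $l$ acts trivially on $\cF$. This
contradicts the choice of $v$.

The last assertion of the theorem holds because
$\eta_{u(x)}\in\eta_xL$ for $u\in N$.
\end{proof}

We can now prove Theorem~\ref{A}, in a more precise form.

\begin{theorem}\label{powerful}
Let $(X,r)$ be an indecomposable solution, and let $p$ be a prime such
that $p$ divides $|X|$ and $p^2$ does not. Then there exist $z\in X$
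and $O\subseteq X$, with $|O|=|X|/p$, such that $p$ divides the
cardinality of $\{x\in X\mid x\cdot z\in O\}$. In particular, $(X,r)$
is not latin.
\end{theorem}

\begin{proof}
The $p'$-group $C\cap G_{y_0}$ fixes some $\xi\in\cF_{y_0}$. Put
$O=\bigcup_{c\in C}c(\xi)$. This set is $C$-invariant, it meets $y_0$
in $\xi$, and it meets every $y\in Y$ in exactly one $K_0$-orbit. Hence
$|O|=|X|/p$.

Let $z\in\xi$. Since $\sigma_x\in\eta_xC$, we have $x\cdot z\in O$ if
and only if $\eta_x^{-1}(z)\in O$. As $\eta_x$ fixes $y_0$, this means
that $\eta_x$ fixes $\xi$. By Theorem~\ref{structure}, the set of all
such $x$ is a union of $N$-orbits, so its cardinality is divisible by
$p$. In a latin solution this cardinality would be $|O|$, which is
prime to $p$.
\end{proof}

\section{Latin solutions of odd prime power cardinality}

We shall extend an affine latin solution by fibres that are vector
spaces of dimension congruent to $1$ modulo $p$. The extension is a
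dynamical extension in the sense of Vendramin \cite{V}. In contrast
with the central extensions of \cite{BKSV}, its linear coefficients
vary with the points of the base.

Let $G$ be a left brace and $V$ a vector space. We call a map
$\Pi\colon G\to V$ \emph{affine} if $\Pi'(a)=\Pi(a)-\Pi(1)$ defines a
homomorphism $\Pi'\colon(G,+)\to V$. In this case, for every $g\in G$,
the map
\begin{equation}\label{shift}
a\longmapsto\Pi(ga)=\Pi(g)+\Pi'(\lambda_g(a))
\end{equation}
is affine too.

\begin{lemma}\label{extension}
Let $(Y,s)$ be a latin solution, $G=\mathcal{G}(Y,s)$, and let $M$ be a
finite-dimensional $\F_qG$-module. Let $\Pi\colon G\to\End_{\F_q}(M)$
be an affine map such that
\begin{equation}\label{pencil}
\Pi(ga)=g\Pi(a)g^{-1}
\end{equation}
for all $g,a\in G$. Put $D_y=\Pi'(\sigma_y)$. Suppose that $\Pi(1)$ is
invertible and
\begin{equation}\label{transverse}
\Pi(1)(\ker D_y)\cap\im D_z=0
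\end{equation}
for all $y,z\in Y$. Then all $D_y$ have the same rank $d$, and there
exists a latin solution of cardinality $|Y|q^d$.
\end{lemma}

\begin{proof}
By (\ref{equiv}), (\ref{shift}) and (\ref{pencil}),
$gD_yg^{-1}=D_{g(y)}$. So the ranks are equal, and
$X=\{(y,v)\mid y\in Y,\ v\in\im D_y\}$ has cardinality $|Y|q^d$. Every
$\Pi(g)=g\Pi(1)g^{-1}$ is invertible. For $g\in G$ and $u\in M$, the
formula
$$R_{g,u}(z,w)=\bigl(g^{-1}(z),\,g^{-1}(w-D_z\Pi(g)^{-1}u)\bigr)$$
defines a permutation of $X$. Put
$(x,u)\cdot(z,w)=R_{\sigma_x,u}(z,w)$.

Let $(x,u),(y,v)\in X$, $g=\sigma_x$ and $h=\sigma_{x\cdot y}$. Then
$gh=\sigma_x+\sigma_y$, and
$$g\Pi(h)g^{-1}=\Pi(gh)=\Pi(g)+D_y.$$
Hence
$$((x,u)\cdot(y,v))\cdot((x,u)\cdot(z,w))
=\bigl((gh)^{-1}(z),\,(gh)^{-1}(w-D_zu_1)\bigr),$$
where
$$u_1=\Pi(g)^{-1}u+\Pi(gh)^{-1}\bigl(v-D_y\Pi(g)^{-1}u\bigr)
=\Pi(gh)^{-1}(u+v).$$
The result is symmetric in $(x,u)$ and $(y,v)$. This proves
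(\ref{cycle}).

Suppose that $(x,u)\cdot(z,w)=(x',u')\cdot(z,w)$. Then $x=x'$, because
$(Y,s)$ is latin. With $g=\sigma_x$, we get
$$u-u'\in\Pi(g)(\ker D_z)\cap\im D_x
=g\bigl(\Pi(1)(\ker D_{g^{-1}(z)})\cap\im D_{g^{-1}(x)}\bigr)=0.$$
Thus the solution is latin.
\end{proof}

The next lemma produces such a map $\Pi$ on the regular representation.
Here $pG$ and $\Z\sigma_y$ refer to the additive group of $G$.

\begin{lemma}\label{generic}
Let $(Y,s)$ be a latin solution, $G=\mathcal{G}(Y,s)$ and $m=|G|/|Y|$.
Let $p$ be a prime such that the following conditions hold.
\begin{itemize}
\item[(i)] There is a homomorphism $\epsilon\colon(G,+)\to\F_p$ with
$\epsilon(\sigma_y)=1$ for all $y\in Y$, and
$\sigma_y-\sigma_z\notin pG$ whenever $y\neq z$.
\item[(ii)] $G_y\cap G_z\cap(pG+\Z\sigma_y+\Z\sigma_z)=\{1\}$ for all
$y,z\in Y$, equal or not.
\end{itemize}
Then, for every power $q$ of $p$ with $q>(|Y|+2)|G|$, there exists a
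latin solution of cardinality $|Y|q^{|G|-m+1}$.
\end{lemma}

\begin{proof}
Let $F$ be a field of characteristic $p$. Let $M$ have basis $e_b$,
$b\in G$, over $F$, with $ge_b=e_{gb}$. Fix $y_0\in Y$, and let $M_y$
be spanned by the $m$ vectors $e_b$ with $b(y_0)=y$. Then
$M=\bigoplus_yM_y$ and $gM_y=M_{g(y)}$. Let $U_y\in\End(M_y)$ have all
matrix entries equal to $1$. Its kernel consists of the vectors with
coordinate sum $0$, and its image of the vectors with equal
coordinates.

For $\Pi\colon G\to\End(M)$, denote by $\Pi_{zy}(a)\in\Hom(M_y,M_z)$
the blocks of $\Pi(a)$. Let $\cP(F)$ be the set of affine maps $\Pi$
that satisfy (\ref{pencil}) and
\begin{equation}\label{blocks}
\Pi'_{yy}(\sigma_y)=U_y,\qquad
\Pi'_{zy}(\sigma_y)=\Pi'_{zy}(\sigma_z)=0\quad(z\neq y).
\end{equation}
All these conditions are linear equations over $\F_p$ in the entries of
the matrices $\Pi(a)$. They have a solution $\Pi^0$ over $\F_p$: let
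the $(b,c)$ entry of $\Pi^0(a)$ be $\epsilon(b^{-1}a)$ if
$b(y_0)=c(y_0)$, and $0$ otherwise. Thus $\cP$ is an affine space
defined over $\F_p$.

By (\ref{blocks}), $D_y=\Pi'(\sigma_y)$ is the direct sum of $U_y$ and
an endomorphism $D_y^*$ of $\bigoplus_{z\neq y}M_z$. Consider the
polynomial functions
$$\det\Pi(1),\qquad\det D_{y_0}^*,\qquad\delta_{zy}\quad(y,z\in Y)$$
on $\cP$. Here $\delta_{zy}$ is the determinant, in fixed bases defined
over $\F_p$, of the map $\ker U_y\to M_z/\im U_z$ induced by
$\Pi_{zy}(1)$. We claim that none of these polynomials is zero. To
prove this we may take $F$ algebraically closed. Note that every
additive subgroup of $G$ containing $pG$ is then the kernel of a
homomorphism $(G,+)\to F$.

For $\det\Pi(1)$ it is enough to consider the maps $\Pi^0+\omega\id_M$,
with $\omega\in F$.

Next, let $\ell\colon(G,+)\to F$ have kernel $pG+\Z\sigma_{y_0}$. By
(i), $\ell(\sigma_y)\neq0$ for $y\neq y_0$. Define
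$\Lambda(a)e_b=\ell(b^{-1}a)e_b$. The map $\Lambda$ is affine, it
satisfies (\ref{pencil}), and
$$\Lambda'(\sigma_y)e_b=\ell(\sigma_{b^{-1}(y)})e_b.$$
So $\Lambda'(\sigma_y)$ is zero on $M_y$ and invertible on
$\bigoplus_{z\neq y}M_z$. Therefore $\Pi^0+\omega\Lambda\in\cP(F)$, and
on this line $\det D_{y_0}^*$ is a polynomial in $\omega$ with a
non-zero leading coefficient.

Finally, fix $y,z\in Y$. Put $J=G_y\cap G_z$ and
$W=pG+\Z\sigma_y+\Z\sigma_z$, and now let $\ell\colon(G,+)\to F$ have
kernel $W$. The subgroup $W$ is invariant under $\lambda_j$ for
$j\in J$. If $j,k\in J$ and $\ell(j)=\ell(k)$, then
$j^{-1}k=\lambda_j^{-1}(k-j)\in J\cap W$. So $\ell$ is injective on
$J$, by (ii).

The group $J$ acts freely on the bases of $M_y$ and $M_z$. Choose orbit
representatives $e_{b_i}\in M_y$ and $e_{c_i}\in M_z$, and scalars
$\omega_i\in F$, for $1\leq i\leq m/|J|$. Define
$$\Gamma_{zy}(a)e_{jb_i}=(\ell(j^{-1}a)+\omega_i)e_{jc_i}
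\qquad(j\in J).$$
This affine map satisfies (\ref{pencil}) for $g\in J$, and
$\Gamma'_{zy}(\sigma_y)=\Gamma'_{zy}(\sigma_z)=0$. Hence the blocks
$$\Gamma_{g(z),g(y)}(a)=g\Gamma_{zy}(g^{-1}a)g^{-1}\qquad(g\in G)$$
are well defined. Taking all other blocks to be zero, we get a map
$\Gamma$ such that $\Pi^0+\omega\Gamma\in\cP(F)$ for all $\omega\in F$.

In the chosen bases, $\Gamma_{zy}(1)$ is diagonal, with entries
$f_1,\dots,f_m$, say. Since $\ell$ is injective on $J$, we can choose
the $\omega_i$ so that these entries are distinct. The rational
function $\sum_\nu(f_\nu+\tau)^{-1}$ of $\tau$ is then non-zero. So,
after adding a common scalar to the $\omega_i$, we may assume that all
$f_\nu\neq0$ and $\sum_\nu f_\nu^{-1}\neq0$. A vector mapped by
$\Gamma_{zy}(1)$ into $\im U_z$ has coordinates $\kappa f_\nu^{-1}$ for
some $\kappa\in F$, and it lies in $\ker U_y$ only if $\kappa=0$. Thus
$\Gamma_{zy}(1)$ induces an isomorphism $\ker U_y\to M_z/\im U_z$. It
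follows that $\delta_{zy}(\Pi^0+\omega\Gamma)$ is a non-zero polynomial
in $\omega$, and the claim is proved.

The product of all our polynomials is non-zero, and its degree is at
most $2|G|+|Y|^2m=(|Y|+2)|G|<q$. Hence it does not vanish at some
$\Pi\in\cP(\F_q)$. For this $\Pi$, the operator $\Pi(1)$ is invertible.
So is every $D_y^*$, being conjugate to $D_{y_0}^*$. Therefore
$$\ker D_y=\ker U_y,\qquad\im D_z=\im U_z\oplus\bigoplus_{x\neq z}M_x.$$
The rank of $D_y$ is $|G|-m+1$, and (\ref{transverse}) is the condition
$\delta_{zy}\neq0$. Now Lemma~\ref{extension} applies.
\end{proof}

It remains to find a suitable base $(Y,s)$. We use affine solutions, as
in \cite[Section~4]{BKSV}. Let $p$ be any prime, let $n$ be a positive
multiple of $p$, and put $Y=\F_p[t]/(t^n)$. The derivative
$\partial=d/dt$ is a well-defined nilpotent operator on $Y$. Let
$A=(1-\partial)^{-1}$, and let $B$ denote both the element $1+t$ and
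multiplication by it. From $BA^{-1}-A^{-1}B=1$ we get $(A+B)A=AB$.
Expanding (\ref{cycle}), one sees from this relation that
\begin{equation}\label{base}
x\cdot y=A(x+1)+By
\end{equation}
defines a solution. It is latin because $A$ is invertible. In
particular, there is a latin solution of cardinality $p^n$ whenever $p$
divides $n$.

\begin{lemma}\label{goodbase}
Let $p$ be odd and $n=2p$. Then the solution $(Y,s)$ defined by
(\ref{base}) satisfies the conditions of Lemma~\ref{generic}, and
$|\mathcal{G}(Y,s)|=p^{2p+2}$.
\end{lemma}

\begin{proof}
Put $G=\mathcal{G}(Y,s)$ and $[k]=1+B+\dots+B^{k-1}\in Y$. By
(\ref{equiv}), $(g+\sigma_x)^{-1}(z)=g^{-1}(x)\cdot g^{-1}(z)$. Using
$(A+B)A=AB$, induction on $k$ shows that
$g=\sigma_{x_1}+\dots+\sigma_{x_k}$ satisfies
\begin{equation}\label{action}
g^{-1}(z)=B^kz+A(B^{k-1}u+[k]),\quad\mbox{where }u=x_1+\dots+x_k.
\end{equation}
The element $B$ has order $p^2$, and $[p^2]=t^{p^2-1}=0$ because
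$p^2-1\geq2p$. Hence $g$ and the pair $(u,k\bmod p^2)$ determine each
other. We may therefore identify $(G,+)$ with $Y\times\Z/(p^2)$, so
that $\sigma_x=(x,1)$. This gives the order of $G$ and condition (i).

Let $y,z\in Y$. The intersection in condition (ii) is a multiplicative
subgroup, by the first formula in (\ref{brace}). Suppose that it is
non-trivial. By (\ref{action}), the map $(u,k)\mapsto k$ is a
homomorphism of the multiplicative group, and the non-trivial elements
of its kernel have no fixed points. So the intersection contains an
element $g=(u,p)$.

We have $B^p=1+t^p$ and $[p]=t^{p-1}$. Since $g$ fixes $y$,
$$B^{p-1}u=-t^{p-1}-(1-\partial)(t^py)=-t^{p-1}-t^p(y-\partial y).$$
Thus $u\notin t^pY$. Since $g$ also fixes $z$, we get $t^p(y-z)=0$,
that is, $y-z\in t^pY$. But $g\in pG+\Z(y,1)+\Z(z,1)$ implies that
$u=iy+jz$ with $i+j\equiv0\pmod p$. Then $u=i(y-z)\in t^pY$, a
contradiction.
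\end{proof}

\begin{theorem}\label{odd}
Let $p$ be an odd prime and $d=p^{2p+2}-p^2+1$. For every $k\geq4p+3$
there exists a latin solution of cardinality $p^{2p+kd}$. Hence there
exists a latin solution of cardinality $p^e$ for every
$e\geq6p^{2p+3}$.
\end{theorem}

\begin{proof}
For the solution of Lemma~\ref{goodbase} we have $m=p^2$ and
$(|Y|+2)|G|<p^{4p+3}$. So the first assertion follows from
Lemma~\ref{generic}, with $q=p^k$.

Given $e\geq6p^{2p+3}$, choose $k\equiv e\pmod p$ with
$4p+3\leq k\leq5p+2$. Then $2p+kd<kp^{2p+2}\leq e$. Since
$d\equiv1\pmod p$, the difference $n=e-(2p+kd)$ is a positive multiple
of $p$. The direct product of the solution just constructed with the
solution (\ref{base}) of cardinality $p^n$ has cardinality $p^e$.
\end{proof}

\section{A construction in characteristic two}

For $p=2$ there is a much smaller example. It is obtained by adding to
an affine solution a non-linear symmetric function of the difference of
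two coordinates. Terms of this kind occur in the simple solutions of
Ced\'o and Okni\'nski \cite{CO21}, and in the classification of
indecomposable solutions of cardinality $p^2$ by Dietzel, Properzi and
Trappeniers \cite{DPT}.

\begin{example}\label{512}{\rm
Let $W=\F_2[t]/(t^3)$, and consider the commutative ring
$E=W[s]/(s^2-t^2)=W\oplus sW$. Put
$$T=1+t,\qquad B=1+s,\qquad A=t+s.$$
Then $T$ and $B$ are units, $A+B=T$ and $A^2=0$, so $TA=AB$. The four
units of $W$ are the powers of $T$. Define $\psi\colon W\to W$ by
$$\psi(T^k)=kT^{k-1}\quad(k\in\Z/(4)),\qquad
\psi(\alpha t+\beta t^2)=\beta t\quad(\alpha,\beta\in\F_2).$$
We have $\psi(Tw)=T\psi(w)+w$ for all $w\in W$. Indeed, both sides
equal $(k+1)T^k$ for $w=T^k$, and $(\alpha+\beta)t$ for
$w=\alpha t+\beta t^2$. Define $\Phi\colon E\to W$ by
$$\Phi(f+sg)=g+\psi(f+tg)\qquad(f,g\in W).$$
Since $B(f+sg)=(f+t^2g)+s(f+g)$, multiplication by $B$ replaces
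$w=f+tg$ by $Tw$, and $g$ by $Tg+w$. Hence
$$\Phi(Ba)=T\Phi(a)\quad\mbox{for all }a\in E.$$

On the set $X=E\times W$, of cardinality $2^9$, put
$$(a,x)\cdot(c,z)=\bigl(Aa+Bc+x,\ Tz+\Phi(a+c)\bigr).$$
Left multiplications are bijective: for fixed $(a,x)$, the first
coordinate of the product determines $c$, and the second then
determines $z$. The two coordinates of
$((a,x)\cdot(b,y))\cdot((a,x)\cdot(c,z))$ are
\begin{align*}
&AB(a+b)+B^2c+T(x+y)+\Phi(a+b),\\
&T^2z+T\Phi(a+c)+T\Phi(b+c).
\end{align*}
Both are symmetric in $(a,x)$ and $(b,y)$, so (\ref{cycle}) holds.

To see that this solution is latin, fix $(c,z)$ and write $a+c=f+sg$.
The product $(a,x)\cdot(c,z)$ determines the elements
$$A(a+c)+x=(tf+t^2g+x)+s(f+tg)\quad\mbox{and}\quad g+\psi(f+tg).$$
The first gives $f+tg$, and the second then gives $g$. From these we
recover $f$, $a$ and finally $x$.}
\end{example}

By (\ref{base}), latin solutions of cardinality $2^e$ exist for all
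even $e$. Their direct products with Example~\ref{512} give all odd
$e\geq9$. Together with Theorem~\ref{odd}, and taking direct products
over the primes dividing $n$, this proves Theorem~\ref{B}.

We end with two comments. The cardinality $2$ is excluded by
Theorem~\ref{A}, and $8$ by the computer search in \cite{BKSV}. So, for
$e\neq5,7$, a latin solution of cardinality $2^e$ exists if and only if
$e\neq1,3$. For odd $p$, the size of $e_p$ comes from the use of the
regular representation in Lemma~\ref{generic}, and we have not tried to
optimize it.

\end{document}
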